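# Order-optimality of shadow routing in many-server heavy traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shadow routing, proposed by Stolyar and Tezcan [*Queueing Syst.* **66** (2010) 1–51], assigns customers of several classes to several large server pools without knowing the arrival rates. They showed that in the Halfin–Whitt regime, with order $n$ servers, the mean stationary queue is in general at least of order $\sqrt n$. They conjectured that shadow routing attains this order under complete resource pooling.

We prove the conjecture and determine the order of the smallest threshold with which the algorithm can be run. The bound also holds for a wide class of nonexponential service times, for all nonidling nonpreemptive disciplines, in all heavier traffic regimes and, with a larger threshold, without resource pooling. The proof adapts the zero-path analysis of Shaikhet [*Ann. Appl. Probab.* **25** (2015) 406–428]. It shows that, in the Halfin–Whitt regime, balancing the work among the pools guarantees short queues if and only if every zero path is pool-dependent.

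*MSC:* 60K25, 68M20, 90B22, 90B36.

*Key words:* many-server queues, Halfin–Whitt regime, shadow routing, steady state, general service times, zero paths.

## 1. Introduction

This paper concerns the long-run behavior of a network of large server pools whose arrival rates are unknown to the router. Stolyar and Tezcan [19] designed a rule for this situation, called *shadow routing*, and conjectured that it keeps the queues at the smallest possible order. We prove their conjecture, in a more general model than the one in which it was posed.

The network has several customer classes and several pools, and service times depend on both. Arrival rates and pool sizes are of order $n$. The load is defined by the static allocation problem of Harrison and López [9], and in the Halfin–Whitt regime [8] it is below one by an amount of order $n^{-1/2}$. The usual hypothesis is *complete resource pooling*: the allocation problem has a unique solution, and the class-pool pairs that it uses form a tree.

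Some of these networks can be run almost without queues on a finite time interval [2, 3]. It was shown in [19] that in steady state the mean queue is nevertheless, in general, at least of order $\sqrt n$. Policies attaining this order were named *order-optimal*. Random splitting of the arrivals is such a policy, but it requires the arrival rates to within a relative error of order $n^{-1/2}$. Natural rules that do not use the rates can fail. MaxWeight is not order-optimal [19], and under longest-queue freest-server balancing the diffusion-scaled stationary laws can escape to infinity [20]. For shadow routing, [19] established a diffusion limit for the flows into the pools and left order-optimality as a conjecture. To our knowledge it has remained open.

Later steady-state bounds without abandonment cover other models or other policies. For one pool they are known for exponential service under all nonidling disciplines [5], and for one class with general service in order of arrival [4, 13]. For several classes and pools, the results we know of assume exponential service. They cover:

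- pool-dependent rates [20] and strictly subcritical load [17];
- the N-system and its relatives under preemptive priorities [18];
- trees with a dominant pool or with class-dependent rates [10];
- general trees under preemptive policies built from the solution of the allocation problem [11].

Our starting point is the argument by which Shaikhet [15] ruled out null controllability of throughput optimal models. He splits a deviation from the static allocation into movements along paths of zero weight and a remainder. A deterministic estimate controls the remainder, and the zero paths are then shown not to affect the drift adversely (Theorem 3.4, Corollary 3.5 and Section 4 there). We use this scheme to obtain an upper bound, with weights that measure work where his measure throughput.

The outcome is Theorem 3.2. If all zero paths are *pool-dependent*, a notion also taken from [15], then any routing rule that balances work keeps the queues short. Theorem 4.1 gives the converse. Shadow routing balances work, which yields the main result, Theorem 2.5.

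Section 2 states the model and the main result, and Section 3 proves it. Section 4 examines the hypotheses, and Section 5 lists what remains open.

*Notation.* We write $\|\cdot\|$ and $|\cdot|$ for the $\ell^1$ and Euclidean norms, $e_j$ for the coordinate vectors, and $e=(1,\dots,1)$. For a law $G$, let $\bar G(u)=G((u,\infty))$. Processes are right-continuous and are set to zero at negative times. For a nonnegative process $\xi$,
$$\langle\xi\rangle=\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E\,\xi(t)\,dt .$$

## 2. The model and the main result

### 2.1. Queueing model

Let $\mathcal I$ and $\mathcal J$ be the finite sets of classes and pools, and let $J=|\mathcal J|$. The set of *activities* $\mathcal E\subset\mathcal I\times\mathcal J$ lists the pairs for which service is possible. Every class has at least one activity. Sums over pairs $(i,j)$ are restricted to $\mathcal E$.

In the $n$th system, customers arrive in independent Poisson streams of rates $\lambda_i^n$. Pool $j$ has $N_j^n$ servers and its own buffer. Each customer is assigned to a pool on arrival. Service in activity $(i,j)$ has law $G_{ij}$ on $(0,\infty)$, with mean $m_{ij}$, and is never interrupted. No server idles while its buffer is nonempty. The order of service is otherwise arbitrary.

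**Assumption 2.1.** Each $G_{ij}$ has a finite third moment. There is $u_0\ge0$ such that, on every compact subinterval of $[u_0,\infty)$, each $G_{ij}$ dominates a positive multiple of Lebesgue measure.

Exponential, phase-type, gamma, Weibull and lognormal laws all qualify.

At time zero each pool holds an arbitrary finite deterministic set of customers, none of whom has been served before. Let $A_{ij}(t)$ count the class-$i$ customers assigned to pool $j$ in $[0,t]$, including these. Let $Q_{ij}(t)$ be the number of them waiting at time $t$, and let $Q^n=\sum_{ij}Q_{ij}$.

Decisions may not anticipate service times. To state this precisely, number the service starts in chronological order. Let the $k$th have time $\tau_k$, activity $(i_k,j_k)$ and duration $v_k$. Let $\mathcal H_k$ be generated by $A$ stopped at $\tau_k$, by $(\tau_l,i_l,j_l)_{l\le k}$ and by $(v_l)_{l<k}$. We require that
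$$\text{given }\mathcal H_k,\text{ the duration }v_k\text{ has law }G_{i_kj_k}.\tag{2.1}$$

### 2.2. Static fluid model and zero paths

Fix strictly positive vectors $\lambda$ and $\nu$, the first order arrival rates and pool sizes. Put $b_{ij}=m_{ij}/\nu_j$. The load produced by arrival rates $x$ is
$$\rho(x)=\min\Big\{\rho:\ y\in\mathbb R_+^{\mathcal E},\ \ \sum_jy_{ij}=x_i\ \ \forall i,\ \ \sum_ib_{ij}y_{ij}\le\rho\ \ \forall j\Big\}.\tag{2.2}$$
By linear programming duality,
$$\rho(x)=\max_{q\ge0,\ e\cdot q=1}\ \sum_ix_ig_i(q),\qquad g_i(q)=\min_{j:(i,j)\in\mathcal E}b_{ij}q_j.\tag{2.3}$$

**Assumption 2.2.** $\rho(\lambda)=1$, and every optimal $y$ for $x=\lambda$ satisfies $\sum_ib_{ij}y_{ij}=1$ for all $j$.

As in [1], the optimal solution need not be unique. A solvable linear program has a strictly complementary pair of primal and dual solutions [6]. Fix such a pair $(y^*,q^*)$ for $x=\lambda$, and set $a_i=g_i(q^*)$ and $d_{ij}=b_{ij}q_j^*-a_i\ge0$. Then
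$$q_j^*>0,\qquad a_i>0,\qquad a\cdot\lambda=1,\qquad d_{ij}=0\iff y^*_{ij}>0.\tag{2.4}$$
The weight $d_{ij}$ measures the capacity wasted by one use of activity $(i,j)$. Activities of zero weight are called *basic*. They form a graph $\mathcal G_{ba}$ on the vertex set $\mathcal I\cup\mathcal J$.

**Definition 2.3.** A *zero path* is a cycle of $\mathcal G_{ba}$. It is *pool-dependent* if $G_{ij}=G_{i'j}$ whenever it contains both $(i,j)$ and $(i',j)$.

If the optimal solution is unique, there are no zero paths; see Section 3.2. Complete resource pooling is the case in which $\mathcal G_{ba}$ is a tree.

### 2.3. The main result

**Assumption 2.4.** There is $K<\infty$ such that, for all $n$ and $j$,
$$\|\lambda^n-n\lambda\|\le K\sqrt n,\qquad 0\le N_j^n-n\nu_j\le K\sqrt n,\qquad \varepsilon_n:=1-\rho(\lambda^n/n)>0 .$$

Since $\rho$ is Lipschitz, $\varepsilon_n=O(n^{-1/2})$. In the Halfin–Whitt regime $\sqrt n\,\varepsilon_n$ has a positive limit. Any faster decay is allowed.

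*Shadow routing* [19] has two parameters: a constant $c>\max b_{ij}$, and a threshold $f$ that may depend on $n$. (The threshold is often written $1/\eta$.) The router keeps a vector $R\in\mathbb R_+^{\mathcal J}$ of virtual queues, with an arbitrary deterministic initial value. When a class-$i$ customer arrives, it takes two steps.

1. It sends the customer to a pool $j$ minimizing $b_{ij}R_j$ over the activities of class $i$, and adds $b_{ij}$ to $R_j$.
2. If now $e\cdot R\ge f$, it replaces every $R_l$ by $(R_l-c)^+$.

Ties are broken by any rule based on the classes seen so far and on independent randomization. The algorithm uses neither the arrival rates nor the real queues.

**Theorem 2.5.** *Let Assumptions 2.1, 2.2 and 2.4 hold, and let every zero path be pool-dependent. There are constants $\kappa$, $C$ and $n_0$ such that, for $n\ge n_0$, shadow routing satisfies*
$$\langle Q^n\rangle\le C/\varepsilon_n\tag{2.5}$$
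*in each of the following cases:*

*(i) $\mathcal G_{ba}$ is connected and $f\ge\kappa\log(1/\varepsilon_n)$;*

*(ii) $f\ge\kappa/\varepsilon_n$.*

*The constants do not depend on $f$, the tie-breaking rule, the order of service or the initial state.*

Under complete resource pooling the hypothesis on zero paths is vacuous and case (i) applies. In the Halfin–Whitt regime it gives $\langle Q^n\rangle=O(\sqrt n)$ whenever $f\ge\kappa\log n$. With exponential service this is the conjecture of [19]. Theorem 4.2 shows that logarithmic growth of $f$ is necessary in general.

When service is exponential and the system is a Markov process, (2.5) also bounds the mean queue under every stationary law. Indeed, every state is then an admissible initial state. Integrate the time average of $\mathbb E(Q^n\wedge M)$ over the initial state, apply the reverse Fatou lemma, and let $M\to\infty$.

## 3. Proof of Theorem 2.5

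### 3.1. Intuition and preparations

We drop the index $n$ where possible. The symbols $C,C_1,\dots$ and $c_1,c_2,\dots$ denote positive constants that depend only on $\mathcal E$, $(G_{ij})$, $\lambda$, $\nu$, $K$ and $c$. The value of $C$ may change from line to line.

Let $L_j=\sum_im_{ij}A_{ij}$ be the mean work assigned to pool $j$, and let $\bar N_j=(1-\varepsilon/2)n\nu_j$. For $t\ge0$ define
$$Y_j(t)=\sup_{0\le s\le t}\big[L_j(t)-L_j(s)-\bar N_j(t-s)\big],$$
$$O_j(t)=\sup_{0\le u\le1}\big[L_j(t+u)-L_j(t)-\bar N_ju\big].$$
Thus $Y_j$ is the backlog that the routed work would create at a single server of speed $\bar N_j$, and $O_j$ is its overshoot over one unit of time.

**Definition 3.1.** A sequence of routing rules is *balanced* if $\langle\|Y\|\rangle=O(1/\varepsilon_n)$ and $\langle\|O\|^2\rangle=O(n)$.

**Theorem 3.2.** *Let Assumptions 2.1, 2.2 and 2.4 hold, and let every zero path be pool-dependent. Under any routing rule and order of service satisfying (2.1),*
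$$\langle Q^n\rangle\le C\Big(\langle\|Y\|\rangle+\frac{\Theta}{n\varepsilon}\Big),\qquad\text{where }\ \Theta=n+\langle\|O\|^2\rangle .$$
*In particular, $\langle Q^n\rangle=O(1/\varepsilon_n)$ for every balanced sequence.*

The argument has four steps.

- Balance restricts only the total work sent to each pool, whereas the number of busy servers also depends on the mix of classes. Section 3.2 shows that balance determines the mix up to movements along zero paths.
- Section 3.3 expresses the occupancy and the workload of a pool through linear functionals of its input. Pool-dependent zero paths cancel in these functionals, which therefore fluctuate on the scale $\sqrt n$ (Section 3.4).
- Section 3.5 shows that a pool with an idle server cannot hold much excess work. A quadratic drift calculation then gives Theorem 3.2.
- Sections 3.6 and 3.7 show that shadow routing is balanced.

### 3.2. Zero paths. Stability of the static allocation

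Given a zero path $p$, attach alternating signs to its edges. Define $z^p\in\mathbb R^{\mathcal E}$ by $z^p_{ij}=\pm1/a_i$ on these edges and $z^p_{ij}=0$ elsewhere. Since $b_{ij}/a_i=1/q_j^*$ on basic activities, $z=z^p$ satisfies
$$\sum_jz_{ij}=0\ \ \forall i,\qquad\sum_ib_{ij}z_{ij}=0\ \ \forall j,\qquad z_{ij}=0\ \text{ for nonbasic }(i,j).\tag{3.1}$$
In particular, adding a small multiple of $z^p$ to $y^*$ gives another optimal solution.

Conversely, if $z$ satisfies (3.1), then $(a_iz_{ij})$ sums to zero at each vertex of $\mathcal G_{ba}$. It is therefore a circulation, and hence a linear combination of cycles. So the solutions of (3.1) are exactly the span $\mathcal Z$ of the vectors $z^p$. Let $P$ be the orthogonal projection onto $\mathcal Z^\perp$.

**Lemma 3.3.** *Suppose that $y\in\mathbb R_+^{\mathcal E}$ and $u,\delta\ge0$ satisfy*
$$\Big|\sum_jy_{ij}-u\lambda_i\Big|\le\delta\ \ \forall i,\qquad\sum_im_{ij}y_{ij}\le u\nu_j+\delta\ \ \forall j .$$
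*Then $\|P(y-uy^*)\|\le C\delta$.*

*Proof.* By (2.4),
$$\sum_jq_j^*\Big(u-\sum_ib_{ij}y_{ij}\Big)+\sum_{ij}d_{ij}y_{ij}=\sum_ia_i\Big(u\lambda_i-\sum_jy_{ij}\Big).$$
The right side is at most $C\delta$, and each term on the left is at least $-C\delta$. Each term is thus at most $C\delta$ in absolute value. Consequently all the linear forms in (3.1) are bounded by $C\delta$ at $z=y-uy^*$. Their common kernel is $\mathcal Z$, which proves the claim. ∎

**Example.** Take two classes, two pools, all four activities, $\nu=(1,1)$ and exponential service.

- *Case A:* $m_{i1}=1$, $m_{i2}=1/2$ and $\lambda=(3/2,3/2)$.
- *Case B:* $m_{1j}=1$, $m_{2j}=1/2$ and $\lambda=(1,2)$.

In both cases the four activities form a zero path. In Case A it is pool-dependent, and a pool cannot tell the classes apart. In Case B, suppose that pool 1 has long received all of class 1, and from time zero receives all of class 2 instead. Its rate of incoming work is unchanged. Yet the fluid number of servers it needs is $e^{-t}+1-e^{-2t}$, which rises to $5/4$.

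### 3.3. Representation

Until the end of Section 3.5 we fix a pool $j$ and mostly omit its index. Thus $Q_i=Q_{ij}$ and $Q=\sum_iQ_i$, and sums over $k$ run over the service starts in this pool.

Let $B$ be the number of busy servers, $I=N-B$ the number of idle ones, and $X=B+Q$. Nonidling means that $B=X\wedge N$. Put $H_i(u)=\int_u^\infty\bar G_i(s)\,ds$ and
$$M(t)=\sum_{\tau_k\le t}\big[1\{\tau_k+v_k>t\}-\bar G_{i_k}(t-\tau_k)\big],$$
$$M^\circ(t)=\sum_{\tau_k\le t}\big[(\tau_k+v_k-t)^+-H_{i_k}(t-\tau_k)\big].$$
With $w^*=n\sum_iy^*_{ij}\int_0^\infty H_i(u)\,du$, define for $t\ge0$
$$\zeta(t)=\sum_i\int_{[0,t]}\bar G_i(t-s)\,dA_{ij}(s)+M(t)-N,$$
$$\chi(t)=\sum_i\int_{[0,t]}H_i(t-s)\,dA_{ij}(s)+M^\circ(t)-w^*.$$
We also need two averages of the past queue,
$$F(t)=\sum_i\int_0^\infty Q_i(t-u)\,G_i(du),\qquad V(t)=\sum_i\int_0^\infty Q_i(t-u)\bar G_i(u)\,du,$$
and the workload
$$W(t)=\sum_im_iQ_i(t)+\sum_{\tau_k\le t}(\tau_k+v_k-t)^+ .$$
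The first identity below is a multiclass form of Reed's equation [14].

**Lemma 3.4.** *For $t\ge0$,*
$$X=N+\zeta+F,\qquad V(t)=\int_0^t(\zeta+I)\,ds,\qquad W=w^*+V+\chi,\tag{3.2}$$
$$W(t)=L(t)+\sum_{\tau_k\le t}(v_k-m_{i_k})-\int_0^tB\,ds.\tag{3.3}$$
*Moreover,*
$$I\le|\zeta|,\qquad|V'|\le|\zeta|\ \text{ a.e.},\qquad F\le|\zeta|\ \text{ whenever }I>0.\tag{3.4}$$

*Proof.* Class-$i$ service starts are counted by $A_{ij}-Q_i$. By Fubini's theorem,
$$N+\zeta(t)-B(t)=\sum_i\int_{[0,t]}\bar G_i(t-s)\,dQ_i(s)=Q(t)-F(t).$$
This gives the first identity. It also gives the second, because $V(t)=\int_0^t(Q-F)\,ds$. In the same way,
$$W(t)-w^*-\chi(t)=\sum_i\int_{[0,t]}\big(m_i-H_i(t-s)\big)\,dQ_i(s)=V(t).$$

The workload grows by $m_i$ at an arrival and changes by $v_k-m_{i_k}$ at a service start. Otherwise it decreases at rate $B$. This is (3.3).

Finally, $I=(N-X)^+=(-\zeta-F)^+$ and $F\ge0$. Hence $0\le I\le\zeta^-$ and $\zeta\le V'\le\zeta^+$, and $F<-\zeta$ when $I>0$. ∎

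### 3.4. Discarding zero paths

This is the only step that uses pool-dependence.

**Lemma 3.5.** *If every zero path is pool-dependent, then $\langle\zeta^2\rangle+\langle\chi^2\rangle\le C\Theta$.*

*Proof.* For fixed $t$, the terms of $M(t)$ and of $M^\circ(t)$ are martingale differences in $k$, by (2.1). Therefore $\mathbb EM(t)^2\le\mathbb EB(t)\le N$, and
$$\int_0^T\mathbb EM^\circ(t)^2\,dt\le\mathbb E\sum_{\tau_k\le T}\frac{v_k^3}{3}\le C\,\mathbb E\|A(T)\| .$$
Thus $\langle M^2\rangle+\langle(M^\circ)^2\rangle\le Cn$.

It remains to treat the integrals against $A$. Let $\tilde A(t)=P(A(t)-nty^*)$ and
$$\Delta(t)=\|O(t)\|+\sup_{0\le u\le1}\sum_i\Big|\sum_l\big(A_{il}(t+u)-A_{il}(t)\big)-n\lambda_iu\Big| .$$
Doob's inequality and Assumption 2.4 give $\langle\Delta^2\rangle\le C\Theta$. Lemma 3.3, applied to the increments of $A$, gives
$$\sup_{0\le u\le1}\|\tilde A(t+u)-\tilde A(t)\|\le C\Delta(t).\tag{3.5}$$

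If a pool-dependent zero path contains $(i,j)$ and $(i',j)$, then $G_{ij}=G_{i'j}$ and hence $a_i=a_{i'}$. It follows that $\sum_iz_{ij}G_{ij}=0$ for every $z\in\mathcal Z$.

Let $(\psi_i)$ be either $(\bar G_i)$ or $(H_i)$. The vector $A(t)-nty^*-\tilde A(t)$ lies in $\mathcal Z$, so
$$\sum_i\int_{[0,t]}\psi_i(t-s)\,dA_{ij}(s)=n\sum_iy^*_{ij}\int_0^t\psi_i(u)\,du+\sum_i\int_{[0,t]}\psi_i(t-s)\,d\tilde A_{ij}(s).$$
As $t\to\infty$, the first term on the right tends to $n\nu_j=N+O(\sqrt n)$ for $(\bar G_i)$, and to $w^*$ for $(H_i)$.

In the second term, split the range into the intervals $(t-l-1,t-l]$, $0\le l<\lfloor t\rfloor$, and the remainder $[0,t-\lfloor t\rfloor]$. Each $\psi_i$ is nonnegative and nonincreasing. Integration by parts and (3.5) bound the absolute value of this term by
$$C\sum_i\sum_{l<\lfloor t\rfloor}\psi_i(l)\,\Delta(t-l-1)+C\sum_i\psi_i(\lfloor t\rfloor)\big(\|A(1)\|+n\big).$$
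The last sum tends to zero in $L^2$ as $t\to\infty$. Also $\sum_l\psi_i(l)<\infty$, by Assumption 2.1. By Minkowski's inequality, the long-run mean square of the second term is at most $C\langle\Delta^2\rangle$. ∎

### 3.5. The key estimate

**Lemma 3.6.** *There is an integrable $\omega\ge0$, depending only on the service laws, such that for all $t\ge0$,*
$$V(t)\le CF(t)+\int_0^\infty|\zeta(t-u)|\,\omega(u)\,du .$$

*Proof.* Let $c_1=\min_i\bar G_i(1)$, which is positive by Assumption 2.1. Then
$$\int_0^1Q(t-u)\,du\le V(t)/c_1.\tag{3.6}$$
Put $r_l=\max_i\bar G_i(l)/c_1$, and choose an integer $l_0\ge1$ with $\sum_{l\ge l_0}r_l\le1/2$. By (3.6),
$$V(t-u_0)\le\int_0^{l_0}Q(t-u_0-u)\,du+\sum_{l\ge l_0}r_lV(t-u_0-l).$$
The integral is at most $CF(t)$, by Assumption 2.1 on the interval $[u_0,u_0+l_0]$.

By (3.4), $|V(t)-V(t-s)|\le\Phi(s):=\int_0^s|\zeta(t-u)|\,du$ for all $s\ge0$. Hence
$$V(t)-\Phi(u_0)\le CF(t)+\tfrac12V(t)+\sum_{l\ge l_0}r_l\Phi(u_0+l).$$
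The claim follows with $\omega=2\cdot1_{[0,u_0]}+2\sum_{l\ge l_0}r_l1_{[0,u_0+l]}$. This function is integrable because $\sum_l l\,r_l<\infty$. ∎

*Proof of Theorem 3.2.* Let $U=W-w^*-Y=V+\chi-Y$, where $Y=Y_j$, and let $\beta=N-\bar N\ge n\varepsilon\nu_j/2$. The process
$$L(t)-Y(t)-\bar Nt=\inf_{0\le s\le t}\big(L(s)-\bar Ns\big)$$
is Lipschitz and nonincreasing. By (3.3), $U$ therefore jumps by $v_k-m_{i_k}$ at the $k$th service start, and between service starts
$$U'\le I-\beta .$$

At the jumps we use $((x+h)^+)^2\le(x^+)^2+2x^+h+h^2$. The value of $U$ just before the $k$th jump is $\mathcal H_k$-measurable, so the terms $2x^+h$ have mean zero. Their absolute sum up to time $T$ is integrable, because $\|A(T)\|$ and $\sum_{\tau_k\le T}v_k$ are square integrable. We obtain
$$0\le L(0)^2+2\,\mathbb E\int_0^TU^+(I-\beta)\,dt+C\,\mathbb E\|A(T)\| .$$
Dividing by $T$ and letting $T\to\infty$ gives
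$$\beta\langle U^+\rangle\le\langle U^+I\rangle+Cn.\tag{3.7}$$

By (3.4) and Lemma 3.6,
$$U^+I\le(V+|\chi|)\,I\le\big(C|\zeta|+|\zeta|*\omega+|\chi|\big)\,|\zeta| .$$
Lemma 3.5 and the Cauchy–Schwarz inequality give $\langle U^+I\rangle\le C\Theta$. Since $V\le U^+ +|\chi|+Y$, it follows from (3.6) and (3.7) that
$$\langle Q\rangle\le C\langle V\rangle\le C\Big(\frac{\Theta}{n\varepsilon}+\sqrt\Theta+\langle Y\rangle\Big).$$
Finally, $\sqrt\Theta\le\Theta/\sqrt n\le C\Theta/(n\varepsilon)$. Summing over the pools completes the proof. ∎

### 3.6. The virtual queues

From now on $k$ numbers the arrivals after time zero. Let $\Lambda=e\cdot\lambda^n$. The classes $\iota_k$ of these arrivals are i.i.d. with law $\pi=\lambda^n/\Lambda$. Set
$$g=\sum_i\pi_ig_i,\qquad\theta=\rho(\pi)=(1-\varepsilon)n/\Lambda .$$
By (2.3), $g(q)\le\theta\,e\cdot q$ for all $q\ge0$.

Let $R_k$ be the virtual queue after the $k$th arrival. Let $\mathcal F_k$ be generated by the first $k$ classes and routing decisions. Then
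$$R_k=(R_{k-1}+\sigma_k-c\,t_ke)^+,$$
where $\sigma_k=b_{\iota_kj}e_j$ if pool $j$ is chosen, and $t_k\in\{0,1\}$ indicates whether the subtraction in step 2 is made.

Assume $f\ge Jc$. When the subtraction is made, some coordinate is at least $c$, so $e\cdot R$ falls by an amount in $[c,Jc]$. Since $c>\max b_{ij}$, there is a deterministic $k_0$, depending on $R_0$ and $f$, such that
$$f-Jc\le e\cdot R_k<f\qquad\text{for }k\ge k_0.\tag{3.8}$$

We have $\sigma_k\cdot R_{k-1}=g_{\iota_k}(R_{k-1})$, while $\sigma_k\cdot q\ge g_{\iota_k}(q)$. Taking positive parts does not increase the distance to a point $q\ge0$. Hence, for every $q\ge0$,
$$|R_k-q|^2\le|R_{k-1}-q|^2+2\big[g_{\iota_k}(R_{k-1})-g_{\iota_k}(q)\big]-2c\,t_k\,e\cdot(R_{k-1}-q)+C.\tag{3.9}$$

The next lemma shows that $R$ moves at most diffusively, uniformly in $f$. Its proof takes an earlier iterate as the point $q$, a device from the analysis of stochastic gradient methods [16].

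**Lemma 3.7.** *For $l\ge k_0$, let $\Gamma_l=1+\theta f-g(R_l)\ge1$. Then*
$$\limsup_{m\to\infty}\frac1m\sum_{k_0\le l<m}\mathbb E\,\Gamma_l\le C,\tag{3.10}$$
*and for every integer $D\ge0$,*
$$\mathbb E\Big[\max_{l\le k\le l+D}|R_k-R_l|^4\,\Big|\,\mathcal F_l\Big]\le CD^2\Gamma_l^2.\tag{3.11}$$

*Proof.* By (2.3) there is $q\ge0$ with $e\cdot q=f$ and $g(q)=\theta f$. For this $q$ and $k>k_0$, (3.8) and (3.9) give
$$\mathbb E\big[|R_k-q|^2\,\big|\,\mathcal F_{k-1}\big]\le|R_{k-1}-q|^2-2\Gamma_{k-1}+C.\tag{3.12}$$
Taking expectations and summing over $k$ proves (3.10).

Next take $q=R_l$, and write $x_k=|R_k-R_l|^2$. The bracket in (3.9) is at most $C\sqrt{x_{k-1}}$ in absolute value. Its conditional mean is $g(R_{k-1})-g(R_l)\le\Gamma_l$. Therefore
$$x_k\le C(k-l)\Gamma_l+S_k,$$
where $S$ is a martingale with $S_l=0$ and $|S_k-S_{k-1}|\le C\sqrt{x_{k-1}}$.

It follows that $\mathbb E[x_k\mid\mathcal F_l]\le CD\Gamma_l$ for $l\le k\le l+D$. Doob's inequality then gives $\mathbb E[\max_{l\le k\le l+D}S_k^2\mid\mathcal F_l]\le CD^2\Gamma_l$. This proves (3.11). ∎

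The second part of the next lemma rests on the attraction of $R$ to the scaled dual solution. Estimates of that kind go back to Hajek [7] and Huang and Neely [12].

**Lemma 3.8.** *Let $n$ and $f$ be sufficiently large. There is a martingale $\mathsf M$, with increments bounded by $C$, such that for all $j$ and $k_0\le k\le k'$,*
$$\sum_{h=k+1}^{k'}\sigma_{h,j}\le(\theta+\delta_f)(k'-k)+C|R_{k'}-R_k|+\mathsf M_{k'}-\mathsf M_k.\tag{3.13}$$
*One can always take $\delta_f=C/f$. If $\mathcal G_{ba}$ is connected, one can take $\delta_f=Ce^{-c_2f}$.*

*Proof.* Since $\sigma_{h,j}\le R_{h,j}-R_{h-1,j}+c\,t_h$, it suffices to bound $\sum_hc\,t_h$ by an expression of the form in (3.13).

*General case.* Inequality (3.9) with $q=0$, together with (3.8), gives
$$c\,t_h\le\frac{g_{\iota_h}(R_{h-1})}{f}+\frac{|R_{h-1}|^2-|R_h|^2}{2f}+\frac Cf.\tag{3.14}$$
The first term lies in $[0,c]$ and has conditional mean at most $\theta$. The second terms telescope to at most $|R_{k'}-R_k|$, because $|R_h|\le f$. This proves (3.13) with $\delta_f=C/f$.

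*Connected case.* Let $x\in\mathbb R^{\mathcal J}$ be small, with $q^*\cdot x=0$. We claim that for large $n$ there is $y\ge0$, supported on basic activities, such that
$$\sum_jy_{ij}=\pi_i\ \ \forall i,\qquad\sum_ib_{ij}y_{ij}=a\cdot\pi+x_j\ \ \forall j .$$
In the variables $a_iy_{ij}$, these equations prescribe row sums $a_i\pi_i$ and column sums $q_j^*(a\cdot\pi+x_j)$, and the two totals agree. They can thus be met by a small correction of $y^*/(e\cdot\lambda)$ on a spanning tree of $\mathcal G_{ba}$. This proves the claim.

It follows that
$$g(q)\le\sum_{ij}y_{ij}b_{ij}q_j=(a\cdot\pi)\,e\cdot q+x\cdot q\qquad\text{for all }q\ge0 .$$
Since $g(q^*)=a\cdot\pi$, the choice $x=0$ shows that $\theta=a\cdot\pi$. Optimizing over $x$ shows that $\theta\,e\cdot q-g(q)$ is at least a constant times the distance from $q$ to the line spanned by $q^*$.

Put $\xi_h=|R_h-fq^*|$. In view of (3.8), we have shown that $\Gamma_h\ge c_3\xi_h-C$ for $h\ge k_0$. Apply (3.12) with $q=fq^*$, and then Jensen's inequality. This gives
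$$\mathbb E[\xi_h-\xi_{h-1}\mid\mathcal F_{h-1}]\le-c_3/2\qquad\text{when }\xi_{h-1}\ge C_1.\tag{3.15}$$
Also $|\xi_h-\xi_{h-1}|\le C_2$ at every step.

By (2.4), there is $c_4>0$ with the following property for large $f$. If $\xi_{h-1}<c_4f$, then the $h$th customer uses a basic activity, and all coordinates of $R_{h-1}$ are at least $c$. At such a step, $q^*\cdot(R_h-R_{h-1})=a_{\iota_h}-c\,t_h$. At every step, therefore,
$$c\,t_h\le a_{\iota_h}-q^*\cdot(R_h-R_{h-1})+C\,1\{\xi_{h-1}\ge c_4f\}.\tag{3.16}$$

To bound the indicator, choose $\alpha>0$ with $\alpha C_2^2e^{\alpha C_2}\le c_3/2$. Let $\varphi$ have derivative $\varphi'(s)=\min\{1,e^{\alpha(s-c_4f)}\}$. Then $0\le\varphi''\le\alpha\varphi'$ a.e., and $\varphi'(s+u)\le e^{\alpha|u|}\varphi'(s)$. Taylor's formula gives
$$\varphi(\xi_h)-\varphi(\xi_{h-1})\le\varphi'(\xi_{h-1})\big(\xi_h-\xi_{h-1}+c_3/4\big).$$
When $c_4f>C_1$, this and (3.15) yield
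$$\frac{c_3}{4}\,1\{\xi_{h-1}\ge c_4f\}\le\mathbb E\big[\varphi(\xi_{h-1})-\varphi(\xi_h)\,\big|\,\mathcal F_{h-1}\big]+Ce^{-\alpha c_4f}.$$

Insert this in (3.16) and sum over $h$. The variable $a_{\iota_h}$ has mean $\theta$. Since $\varphi$ is 1-Lipschitz, the telescoping terms are at most $C|R_{k'}-R_k|$, and the martingale increments are bounded. This proves (3.13) with $c_2=\alpha c_4$. ∎

### 3.7. Finalizing the proof

By Theorem 3.2, it remains to show that shadow routing is balanced, with constants as in Section 3.1.

Let $\gamma=n\varepsilon/(4\Lambda)$. It is of order $\varepsilon$, and $\bar N_j=\nu_j(\theta+2\gamma)\Lambda$. If $\kappa$ and $n_0$ are large, then in both cases of Theorem 2.5, Lemma 3.8 applies with $\delta_f\le\gamma/2$. Fix $j$ and put
$$\Xi(l,D)=\max_{l\le k\le k'\le l+D}\ \sum_{h=k+1}^{k'}\big(\sigma_{h,j}-\theta-\gamma/2\big).$$
For $l\ge k_0$, (3.11), (3.13) and Burkholder's inequality give
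$$\mathbb E\big[\Xi(l,D)^4\,\big|\,\mathcal F_l\big]\le CD^2\Gamma_l^2.\tag{3.17}$$
For $l<k_0$ we have $\Xi(l,D)\le ck_0+\Xi(k_0,D)$, and $\Gamma_{k_0}$ is bounded. So (3.17) also holds for these $l$ if $\Gamma_l$ is defined as a sufficiently large deterministic number. These finitely many terms do not affect the average in (3.10).

We first bound the backlog at arrival epochs,
$$\mathsf y(l)=\max_{0\le k\le l}\sum_{h=k+1}^l(\sigma_{h,j}-\theta-\gamma).$$
Grouping the values of $l-k$ into the intervals $(D/2,D]$, with $D$ a power of two, gives
$$\mathsf y(l)\le\sum_{D=1,2,4,\dots;\ D<2l}\Big(\Xi\big((l-D)^+,D\big)-\gamma D/4\Big)^+.\tag{3.18}$$
By (3.17) and the inequality $(x-s)^+\le\min\{x,x^4/s^3\}$ for $x\ge0$, $s>0$,
$$\mathbb E\Big[\big(\Xi(k,D)-\gamma D/4\big)^+\,\Big|\,\mathcal F_k\Big]\le C\min\Big\{\sqrt{D\Gamma_k},\ \frac{\Gamma_k^2}{\gamma^3D}\Big\}.$$
For fixed $k$, the right side sums over all powers of two to at most $C\Gamma_k/\gamma$. To see this, split the sum at $D=\Gamma_k/\gamma^2$.

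At most one term of (3.18) has $D>l$, and its mean tends to zero as $l\to\infty$. Sum the other terms over $l<m$ and group them by $k=l-D$. By (3.10),
$$\limsup_{m\to\infty}\frac1m\sum_{l<m}\mathbb E\,\mathsf y(l)\le C/\gamma.\tag{3.19}$$

We now return to continuous time. Let $\mathsf A(t)$ count all arrivals in $(0,t]$. It is a Poisson process of rate $\Lambda$, independent of the classes and the routing decisions. For any deterministic sequence $x_l\ge0$,
$$\int_0^T\mathbb E\,x_{\mathsf A(t)}\,dt=\Lambda^{-1}\,\mathbb E\sum_{l<\mathsf A(T)}x_l .$$
Hence (3.19) and (3.10) give $\langle\mathsf y(\mathsf A)\rangle\le C/\gamma$ and $\langle\Gamma_{\mathsf A}\rangle\le C$.

By the definition of $Y_j$,
$$\frac{Y_j(t)}{\nu_j}\le\mathsf y(\mathsf A(t))+\sup_{0\le s\le t}\Big[(\theta+\gamma)\big(\mathsf A(t)-\mathsf A(s)\big)-(\theta+2\gamma)\Lambda(t-s)\Big].$$
The supremum is the workload of an initially empty M/D/1 queue. Its mean is at most the stationary mean $(\theta+\gamma)^2/(2\gamma)$. Thus $\langle Y_j\rangle\le C/\varepsilon$.

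Similarly,
$$\frac{O_j(t)}{\nu_j}\le\Xi\big(\mathsf A(t),\mathsf A(t+1)-\mathsf A(t)\big)+C\sup_{0\le u\le1}\big|\mathsf A(t+u)-\mathsf A(t)-\Lambda u\big| .$$
By (3.17), independence and Doob's inequality, $\mathbb E\,O_j(t)^2\le C\Lambda\,\mathbb E\,\Gamma_{\mathsf A(t)}$. Thus $\langle O_j^2\rangle\le Cn$. This completes the proof of Theorem 2.5. ∎

## 4. General structures and small thresholds

Assumptions 2.1, 2.2 and 2.4 remain in force, but zero paths are now arbitrary. We first show that pool-dependence is the exact condition under which balance suffices in the Halfin–Whitt regime.

**Theorem 4.1.** *If some zero path is not pool-dependent, there is a balanced sequence of routing rules for which $\liminf_n\langle Q^n\rangle/n>0$, whatever the order of service.*

*Proof.* Let $p$ be such a path, and let $j$ be a pool at which its two service laws differ. Then $h=\sum_iz^p_{ij}\bar G_{ij}$ is a nonzero element of $L^1(\mathbb R_+)$. Choose a frequency $s>0$ at which its Fourier transform $\hat h(s)$ does not vanish.

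Let $y^n$ solve (2.2) for $x=\lambda^n/n$, and put $\tilde y=y^*+P(y^n-y^*)$. By Lemma 3.3, $\|\tilde y-y^*\|\le C/\sqrt n$. Also $\tilde y-y^n\in\mathcal Z$, so $\tilde y$ has the same class totals, pool loads and nonbasic entries as $y^n$. For a small $c_5>0$ and all large $n$, the vector
$$y(t)=\tilde y+c_5\cos(st)\,z^p$$
is therefore nonnegative and optimal for $\lambda^n/n$ at every $t$.

Send a class-$i$ customer arriving at time $t$ to pool $l$ with probability $ny_{il}(t)/\lambda^n_i$, independently of everything else. Each $L_l$ then has independent increments, bounded jumps, jump intensity at most $Cn$, and mean rate at most $(1-\varepsilon)n\nu_l$. Doob's inequality gives $\mathbb E\,O_l(t)^2\le Cn$. For small $c_6$, the process
$$u\mapsto\exp\big\{c_6\varepsilon\big(L_l(t)-L_l(t-u)-\bar N_lu\big)\big\},\qquad0\le u\le t,$$
is a supermartingale. Hence $\mathbb P(Y_l(t)>x)\le e^{-c_6\varepsilon x}$, and the rules are balanced.

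On the other hand, (3.2) gives $Q=(\zeta+F)^+\ge\zeta^+$ at pool $j$. Since $\mathbb EM(t)=0$, there is a fixed phase $\phi$ such that, for all large $t$,
$$\mathbb E\,\zeta(t)\ge c_5n\,|\hat h(s)|\cos(st+\phi)-C\sqrt n .$$
Averaging the positive part over $t$ completes the proof. ∎

Next we show that neither threshold in Theorem 2.5 can be reduced in order.

**Theorem 4.2.** *Suppose that some activity is nonbasic. There are constants $f_0,\kappa'>0$ such that, for all large $n$ and $f_0\le f\le\kappa'\log n$, shadow routing has $\langle Q^n\rangle=\infty$.*

*Proof.* Let $(i,j)$ be nonbasic, and let $\theta_i=(\sum_l1/b_{il})^{-1}$. Since $R_l\ge g_i(R)/b_{il}$, we have $g_i(R)\le\theta_i\,e\cdot R$.

Consider $D$ consecutive arrivals after $k_0$, all of class $i$. By (3.8) and (3.14), the sum of $\sigma_{h,l}$ over these arrivals is at most $(\theta_i+C/f)D+2f$ for each pool $l$. The number of them sent to pools other than $j$ is therefore at most
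$$\big(\theta_i^{-1}-b_{ij}^{-1}\big)\big((\theta_i+C/f)D+2f\big).$$
This is less than $D$ if $f\ge f_0$ and $D=\lceil C_3f\rceil$, with $f_0$ and $C_3$ large. Every such run thus uses $(i,j)$ at least once.

The long-run fraction of arrivals that use $(i,j)$ is then at least $\pi_i^D/D$. This exceeds $n^{-1/4}$ when $\kappa'$ is small and $n$ is large. Consequently
$$\sum_l\frac{q_l^*}{\nu_l}\,\mathbb E L_l(t)=\sum_{i',l}(a_{i'}+d_{i'l})\,\mathbb EA_{i'l}(t)$$
grows at rate at least $n-C\sqrt n+c_7n^{3/4}$, whereas $\sum_lq_l^*N_l/\nu_l\le n+C\sqrt n$.

By (3.3), the expected total workload grows linearly in $t$. The part of it that is in service has a finite long-run average, since the service times have finite second moments. Hence $\langle Q^n\rangle=\infty$. ∎

**Example.** Without pooling, a threshold of order $1/\varepsilon$ can be necessary. Take activities $(1,1)$, $(2,2)$ and $(1,2)$, all of mean one, with $\lambda=\nu=(1,1)$, $\lambda^n=(1-\varepsilon)n\lambda$ and $N_j^n=n$. The optimal solution is unique, the activity $(1,2)$ is nonbasic, and $\mathcal G_{ba}$ is disconnected.

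Let $f$ be large and $k>k_0$. Put $x_k=f+1+R_{k,1}-R_{k,2}$. This quantity stays in $[0,2f+2]$, also between steps 1 and 2. Let $r_k$ be the conditional probability, given $\mathcal F_{k-1}$, that arrival $k$ uses $(1,2)$.

Step 1 changes $x$ by a symmetric $\pm1$, less 2 if $(1,2)$ is used. Step 2 can lower $x$ only if $R_{k-1,2}<c$, and in that case $r_k=1/2$. Therefore
$$\mathbb E[x_k^2-x_{k-1}^2\mid\mathcal F_{k-1}]\ge1-Cfr_k .$$
Since $x_k$ is bounded, an expected long-run fraction at least $1/(Cf)$ of the arrivals uses $(1,2)$. Pool 2 is then overloaded whenever $f\le c_8/\varepsilon$.

## 5. Final remarks

(a) With a single pool there is nothing to route and there are no zero paths. Theorem 2.5 then bounds the mean queue of a multiclass M/GI/$N$ system by $C/\varepsilon_n$, under every nonidling nonpreemptive discipline satisfying (2.1). For the service laws of Assumption 2.1, this combines a free order of service, as in [5], with nonexponential service, as in [4, 13].

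(b) The density condition in Assumption 2.1 is used only in Section 3.5. It excludes bounded service times, and we do not know whether it can be dropped.

(c) Sections 3.6 and 3.7 show that shadow routing is balanced whatever the zero paths are. If some zero path is not pool-dependent, Theorem 4.1 shows that balance alone does not bound the queues. This case requires a nonunique static allocation, so it lies outside complete resource pooling. Whether shadow routing is order-optimal there remains open.
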